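\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}

\newcommand{\nc}{\newcommand}
\nc{\C}{{\mathbb C}}
\nc{\R}{{\mathbb R}}
\nc{\HH}{{\mathbb H}}
\nc{\Z}{{\mathbb Z}}
\nc{\dd}{{\rm d}}
\nc{\ii}{{\bf i}}
\nc{\ad}{{\rm ad}\,}
\nc{\ind}{{\rm ind}\,}
\nc{\tr}{{\rm tr}}
\nc{\ex}{{\rm ex}}
\nc{\pf}{\noindent{\it Proof.} }
\nc{\done}{$\Diamond$\vspace{0.1in}}

\begin{document}

\title{A short route to the moduli spaces of self-dual connections over
Ricci flat ALF spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etesi and Jardim stated that the framed moduli space of irreducible, rapidly
decaying SU$(2)$ instantons over a Ricci flat ALF space is a manifold, and gave
a formula for its dimension. We rebuild this theory on one weighted Bochner
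inequality, which supplies both the gauge at infinity and the Fredholm property.
No singularity removal theorem, degenerate metric or parametrix is needed.

The original statement is false in two respects, so the theorem we prove is a
corrected one. The dimension formula needs an extra holonomy term, which we
compute for every Ricci flat ALF space and every flat limit. Also, the moduli
space can be obstructed. We show that it is unobstructed for a class of metrics
containing all the applications made by Etesi and Jardim. Counterexamples over
the multi-Taub--NUT spaces show that both changes are necessary.
\end{abstract}

\centerline{\small{AMS Classification: Primary: 53C07; Secondary: 53C25, 58D27, 58J20}}

\section{Introduction}

In the wide sense of the term, a {\it gravitational instanton} is a complete
Ricci flat four-manifold whose curvature dies off at infinity. The non-compact
ones are sorted by the shape of their end. An ALE end resembles a finite
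quotient of $\R^4$. An ALF (asymptotically locally flat) end resembles a circle
bundle, with fibres of bounded length, over a three dimensional cone. The
standard ALF examples are $\R^3\times S^1$, the multi-Taub--NUT spaces and the
Riemannian Schwarzschild space.

Yang--Mills instantons over hyper-K\"ahler ALE spaces were classified by
Kronheimer and Nakajima \cite{kn}. In the ALF case most work concerns particular
metrics. Over $\R^3\times S^1$ one has the index theorem of Nye and Singer
\cite{ns} and the dimension formula of Foscolo and Ross \cite{fr}. Over the
multi-Taub--NUT spaces, Cherkis, Larra\'\i n-Hubach and Stern \cite{cls} found the
asymptotic form and the Dirac index of finite energy instantons with generic
holonomy. Cherkis and Stern \cite{cs} obtained an asymptotic form without the
genericity assumption.

The only statement known to us which covers all Ricci flat ALF spaces is the main
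theorem of Etesi and Jardim \cite[Theorem 3.2]{ej}. It concerns the framed moduli
space ${\cal M}(e,\Gamma)$ of irreducible, rapidly decaying, self-dual SU$(2)$
connections with energy $e$ and flat limit $\Gamma$. The assertion is that this
space, if non-empty, is a manifold of dimension
\begin{equation}
8k-3b^-(X),\qquad k=e+\tau_N(\Theta_\infty)-\tau_N(\Gamma_\infty).
\label{ej}
\end{equation}
Here $X$ is the compactification obtained by collapsing the circles at infinity,
$\Theta$ is the trivial connection and $\tau_N$ is the Chern--Simons functional.
The number $k$ is an integer, the instanton number of an extension of the bundle
over $X$. The argument in \cite{ej} passes to a degenerate metric on $X$, applies
the codimension 2 singularity theorem of Sibner--Sibner and R\aa de, estimates
the Chern--Simons functional, and proves a relative index theorem by taking
traces of parametrices.

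Our aim is a much shorter argument. It cannot prove the statement exactly as it
stands, because that statement fails for two independent reasons
(Theorem \ref{taub}):
\begin{itemize}
\item[(i)] over the two-centre Taub--NUT space there is a non-empty moduli space
of dimension 4 for which (\ref{ej}) is a multiple of 8;
\item[(ii)] over certain multi-Taub--NUT spaces, with the other orientation,
${\cal M}(2,\Theta)$ is non-empty although (\ref{ej}) is negative.
\end{itemize}
What we prove instead is Theorem \ref{main}, which gives the local structure and
the virtual dimension of ${\cal M}(e,\Gamma)$ for every Ricci flat ALF space and
every $\Gamma$. The surface at infinity in $X$ turns out to be $S^2$ or $\R P^2$.
In the first case let $n$ be its self-intersection, and let
${\rm e}^{\pm2\pi\ii m}$, $0\leq m\leq\frac12$, be the eigenvalues of the holonomy
of $\Gamma$ around the circle. Then the virtual dimension is
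\[8k-3b^-(X)-4nm,\qquad k=e+nm^2\in\Z .\]
This is (\ref{ej}) whenever $nm=0$. The new term is the counterpart of the
monopole number term of Kronheimer and Mrowka \cite{km}. The moduli space is a
manifold of this dimension if $W^-=0$, or if the metric is suitably conformally
K\"ahler. These conditions cover the three families to which the theorem is
applied in \cite{ej}.

In Section \ref{sectwo} we prove a weighted inequality for the deformation
operator $D$ by one integration by parts. We then use a simple observation: if
$q$ is a harmonic section of a bundle with self-dual connection, then
$D(\nabla q)=0$. Thus the same inequality forces $\nabla q$ to decay, and a
suitable quaternion valued $q$ provides the gauge $q/|q|$ at infinity. The
holonomy condition imposed in \cite{ej} comes out as a consequence of rapid decay.

In Section \ref{secthree} we compute the index of $D$ by cutting and pasting,
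and construct the moduli space. Section \ref{secfour} treats the examples, and
the Appendix contains the gluing argument behind (ii). The proof of the main
theorem does not use these last two parts.

Several of our tools are borrowed. Refined Kato inequalities were used to obtain
decay by Bando, Kasue and Nakajima \cite{bkn} and, for spinors, by Feehan
\cite{fee}; see also \cite{cgh}. Minerbe \cite{min1,min2} combined them with
Hardy inequalities on Ricci flat manifolds, and studied ALF ends by unwrapping
the circle. Our harmonic gauge is modelled on harmonic coordinates at infinity
\cite{bar}, and spectral cut-offs along the circle appear in \cite{cs}. The
unweighted Fredholm theory is an instance of Carron's \cite{car}. The rotation
used for cutting and pasting comes from Bunke's proof \cite{bun} of the
Gromov--Lawson relative index theorem \cite{gl}. The plan of comparing with the
trivial connection, whose index is read off from \cite{hhm}, is that of \cite{ej}.

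\section{The asymptotics of a rapidly decaying instanton}\label{sectwo}

In this Section we show that a rapidly decaying instanton approaches a flat
connection at a definite rate. We begin by fixing the geometry.

Let $(M,g)$ be a connected, oriented, complete, Ricci flat four-manifold. We
assume $M=K\cup W$, where $K$ is compact with boundary $N$,
$W=N\times[1,\infty)$, and $\pi:N\to B$ is a circle bundle over a closed connected
surface. Choose a metric $g_B$ and a connection form $\theta$ giving the fibres
length $2\pi$, and let $T$ be the vertical vector field with $\theta(T)=1$. If $B$
is not orientable, $\theta$ and $T$ are defined up to sign. Of the ALF condition
of \cite{ej} we use only
\begin{equation}
g\vert_W\asymp\dd r^2+r^2\pi^*g_B+\theta^2,\qquad |{\rm Rm}_g|=O(r^{-3}),
\label{alf}
\end{equation}
where $\asymp$ means that each side is bounded by a constant multiple of the
other. Extend $r$ to a smooth positive function with $r\leq1$ on $K$, and put
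$M_R=\{r\leq R\}$. Collapsing the fibres at $r=\infty$ gives a closed oriented
manifold $X=M\cup B$. We write $n=B\cdot B$ for the normal Euler number.

\begin{definition}
An {\rm instanton} is a smooth self-dual connection $A$ on the trivial SU$(2)$
bundle $E$ over $M$ whose {\rm energy} $e=\frac14\int_Mp_1(\ad E,A)$ is finite.
It {\rm decays rapidly} if $R\int_{r\geq R}|F_A|^2\to0$ as $R\to\infty$.
\end{definition}

\noindent Let $V$ be a Euclidean vector bundle with a metric connection $\nabla$
of curvature $F$. We call $\nabla$ {\it tame} if $|\nabla^jF|=o(r^{-2-j})$ for all
$j\geq0$. The {\it deformation operator} is
\[D=\dd^*\oplus\sqrt2\,\dd^-:\ \Lambda^1\otimes V\longrightarrow
(\Lambda^0\oplus\Lambda^-)\otimes V .\]
Its symbol satisfies $|\sigma(\eta)b|=|\eta||b|$. As $g$ is Ricci flat, the
Weitzenb\"ock formula \cite[Chapter 6]{fu} gives
\begin{equation}
|D^*Db-\nabla^*\nabla b|\leq c|F||b| .
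\label{weitz}
\end{equation}
Constants $c$ depend only on the geometry of $M$, while constants $C$ may also
depend on the connection. We write $\Vert\cdot\Vert$ for the $L^2$ norm and define
spaces $L^2_{j,\mu}$, whose elements decay roughly like $r^{-\mu}$, by
\[\Vert b\Vert^2_{j,\mu}=\sum_{i\leq j}\int_Mr^{2(\mu+i)-3}|\nabla^ib|^2 .\]
Cut-off functions with gradient $O(1/r)$ show that compactly supported sections
are dense in $L^2_{1,\mu}$.

Local analysis on the end reduces to the usual one. Let
$U=\pi^{-1}({\rm disc})\times[R/2,2R]$ and let $\hat U$ be its
$\lceil R\rceil$-fold cyclic cover, with the metric $R^{-2}g$. By (\ref{alf}) the
spaces $\hat U$ are uniformly bi-Lipschitz to a fixed manifold and have bounded
curvature. Being Ricci flat, they therefore have uniformly bounded geometry in
their interiors. Integration over $\hat U$ is comparable to integration over $U$
against $r^{-3}$. Summing the standard local estimates over dyadic $R$, we obtain
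for a tame connection:
\begin{itemize}
\item elements of $L^2_{3,\mu}$ are $o(r^{-\mu})$;
\item the four dimensional Sobolev multiplication rules hold, with the weights
adding up;
\item elliptic regularity for $D$ and $\nabla^*\nabla$ holds in these spaces.
\end{itemize}
Moreover, the energy of a rapidly decaying instanton on $\hat U$ is
$\lceil R\rceil$ times its energy on $U$, so it tends to zero. For Yang--Mills
fields of small energy, the $L^2$ norm of the curvature bounds all its
derivatives in the interior \cite[Section 2.3]{dk}. Hence {\it rapidly decaying
instantons are tame}.

Our weights come from the Green function. When ${\rm Ric}\geq0$, Li and Yau
\cite{ly} proved that the Green function with pole $x_0$ is comparable to
$\int_{{\rm dist}(x_0,x)}^\infty t\,{\rm Vol}(B_t(x_0))^{-1}\dd t$. On $W$ this is
comparable to $1/r$. Truncating by a smooth concave function, we get a smooth
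superharmonic function $\psi_0\asymp1/r$ which is harmonic outside a compact set.
For $1\leq\rho\leq\infty$ put
\[\psi=\psi_0+\rho^{-1},\qquad w=\psi^{-\beta}\asymp\min(r,\rho)^\beta .\]

\begin{lemma}
The following hold for compactly supported $b$, uniformly in $\rho$.
\begin{itemize}
\item[{\rm (i)}] If $-\frac14\leq\beta\leq\frac34$, then sections of $V$ satisfy
$\Vert wb/r\Vert+\Vert\,|\dd w|\,b\Vert\leq c\Vert w\nabla b\Vert$. If in addition
$\beta\leq0$, then $(\nabla^*\nabla b,w^2b)\geq\Vert w\nabla b\Vert^2$.
\item[{\rm (ii)}] If $0\leq\beta\leq\frac34$ and $\nabla$ is tame, then for some
$R_0$ all $V$-valued 1-forms satisfy
\begin{equation}
\Vert w\nabla b\Vert+\Vert wb/r\Vert\leq c\Vert wDb\Vert+C\Vert b\Vert_{L^2(M_{R_0})}.
\label{key}
\end{equation}
\end{itemize}
\label{bochner}
\end{lemma}

\pf Let $\zeta=\nabla\log\psi$, so that $\nabla w=-\beta w\zeta$. At each point
choose an orthonormal frame with $\zeta=|\zeta|e_1$. Put
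$J=\int w^2\langle\nabla_\zeta b,b\rangle$. Then
\begin{equation}
(\nabla^*\nabla b,w^2b)=\Vert w\nabla b\Vert^2-2\beta J .
\label{parts}
\end{equation}
Since $\psi$ is superharmonic, ${\rm div}(w^2\zeta)\leq-(2\beta+1)w^2|\zeta|^2$.
Integration by parts and the Cauchy--Schwarz inequality give
\[(\beta+\tfrac12)\Vert w|\zeta|b\Vert^2\leq J\leq
\Vert w|\zeta|b\Vert\,\Vert w\nabla_1b\Vert .\]
Consequently
\begin{equation}
(\beta+\tfrac12)\Vert w|\zeta|b\Vert\leq\Vert w\nabla_1b\Vert,\qquad
0\leq(\beta+\tfrac12)J\leq\Vert w\nabla_1b\Vert^2 .
\label{hardy}
\end{equation}
Along a ray, a compactly supported function obeys
$u(1)^2+\int_1^\infty u^2\dd r=-2\int_1^\infty ruu'\dd r$. Together with the
Poincar\'e inequality on $K$ this gives Hardy's inequality
$\Vert u/r\Vert\leq c\Vert\dd u\Vert$. Apply it to $u=w|b|$ and use (\ref{parts})
and (\ref{hardy}) to obtain (i).

For (ii), the identity
$\sigma(e_1)\nabla_1b=Db-\sum_{i=2}^4\sigma(e_i)\nabla_ib$ has four terms on the
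right. Hence $|\nabla_1b|^2\leq4(|Db|^2+|\nabla b|^2-|\nabla_1b|^2)$, that is,
\[|\nabla_1b|^2\leq\tfrac45\left(|\nabla b|^2+|Db|^2\right).\]
By (\ref{hardy}),
$2\beta J\leq\frac65\Vert w\nabla_1b\Vert^2\leq
\frac{24}{25}(\Vert w\nabla b\Vert^2+\Vert wDb\Vert^2)$. Insert this into
(\ref{parts}) and use (\ref{weitz}):
\[\tfrac1{25}\Vert w\nabla b\Vert^2\leq2\Vert wDb\Vert^2+
2\Vert wDb\Vert\,\Vert\,|\dd w|\,b\Vert+c\int w^2|F||b|^2 .\]
By (i) the middle term can be absorbed. So can the part of the last term outside
a large $M_{R_0}$, because $r^2|F|\to0$. \done

\noindent The next lemma turns approximately parallel sections into an
asymptotically parallel one.

\begin{lemma}
There is a $\kappa>0$, depending only on $(M,g)$, with the following property. Let
$\nabla$ be tame, and self-dual outside a compact set. Suppose that for a sequence
$R\to\infty$ there are sections $p_R$ of $V$ over $M_R$ with $|p_R|=1$ on
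$\partial M_R$ and $\Vert\nabla p_R\Vert^2\leq\kappa^2R$. Then $V$ has a smooth
section $q$ such that $\frac12\leq|q|\leq1$ near infinity and
$\nabla q\in L^2_{j,5/4}$ for all $j$.
\label{harmonic}
\end{lemma}

\pf Let $q_R$ minimize $\Vert\nabla q\Vert$ over $M_R$ with the boundary values of
$p_R$, and put $b=\nabla q_R$. Then $\nabla^*\nabla q_R=0$ and
$\Vert b\Vert^2\leq\kappa^2R$. The maximum principle gives $|q_R|\leq1$, so the
$q_R$ are uniformly bounded with all derivatives on compact sets. The main point
is that
\[Db=(\nabla^*\nabla q_R,\ \sqrt2\,F^-q_R)\]
vanishes outside a fixed compact set. Multiply $b$ by a cut-off function falling
from 1 to 0 between $r=R/2$ and $r=R$, and apply (\ref{key}) with $\beta=\frac34$:
\begin{equation}
\Vert\min(r,\rho)^{3/4}\,b/r\Vert_{L^2(M_{R/2})}\leq C+c\kappa\rho^{3/4}R^{-1/2}.
\label{est}
\end{equation}
Let $u(\rho)$ be the mean of $|q_R|$ over $N\times\{\rho\}$, with respect to a fixed
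volume form on $N$. Let $S=\{\rho/2\leq r\leq\rho\}$, where $2\leq\rho\leq R$. For
$\rho/2\leq\rho'\leq\rho$,
\[|u(\rho)-u(\rho')|\leq c\rho^{-2}\int_S|b|\leq c\rho^{-1/2}\Vert b\Vert_{L^2(S)}
\leq C\rho^{-1/4}+c\kappa(\rho/R)^{1/2}.\]
The last step uses (\ref{est}) if $\rho\leq R/2$, and the bound on $\Vert b\Vert$
otherwise. Since $u(R)=1$, a dyadic sum yields
$u(\rho)\geq1-c\kappa-C\rho^{-1/4}$. We fix $\kappa$ so that $c\kappa=\frac14$ here.

A subsequence of $q_R$ converges smoothly on compact sets to a harmonic section
$q$. Letting $R\to\infty$ and then $\rho\to\infty$ in (\ref{est}), we find
$\nabla q\in L^2_{0,5/4}$. As $D\nabla q$ has compact support, $\nabla q$ lies in
every $L^2_{j,5/4}$, and in particular $|\nabla q|=O(r^{-5/4})$. The diameter of
$N\times\{\rho\}$ is $O(\rho)$, so the oscillation of $|q|$ over it tends to zero.
Its mean is at least $\frac34-o(1)$, which finishes the proof. \done

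\begin{lemma}
The surface $B$ is $S^2$ or $\R P^2$.
\label{base}
\end{lemma}

\pf Otherwise $B$ carries a closed 1-form $\eta$ with period 1 along some loop.
Give $M\times\C$ the connection $\dd+\ii t\,\pi^*\eta$, with $\pi^*\eta$ extended
smoothly over $K$. Since $|\pi^*\eta|=O(1/r)$, Lemma \ref{harmonic} applies with
$p_R=1$ for all small $t$. Lift the loop to $N\times\{r\}$, where it has length
$O(r)$. Parallel transport around it changes $q$ by $O(r^{-1/4})$, while
$|q|\geq\frac12$. So ${\rm e}^{\ii t}=1$ for all small $t$, a contradiction. \done

\noindent For a flat SU$(2)$ connection $\Gamma$ over $W$, let
${\rm e}^{\pm2\pi\ii m}$ with $0\leq m\leq\frac12$ be the eigenvalues of its holonomy
around a fibre. We can now construct the gauge at infinity.

\begin{theorem}
Let $A$ be a rapidly decaying instanton. Then there are a flat connection $\Gamma$
over $W$ and a smooth gauge transformation $\gamma$, defined near infinity, such
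that $\gamma^*A-\Gamma\in L^2_{j,5/4}$ for all $j$.
\label{gauge}
\end{theorem}

\pf Fix a small $\delta>0$. Using the coordinate $r/R$, identify
$\{\delta R\leq r\leq R\}$ with $Z=N\times[\delta,1]$. Let $|\cdot|_Z$ refer to the
fixed metric $\dd(r/R)^2+\pi^*g_B+\theta^2$. Its unit vectors have $g$-length
$O(R)$ and $A$ is tame, so $|F_A|_Z\to0$ uniformly.

Uhlenbeck's compactness theorem \cite{uhl,weh} says that connections with bounded
curvature on a compact four-manifold with boundary subconverge modulo gauge,
weakly in $L^p_1$ for a given $p>4$, and hence uniformly. So along a sequence
$R\to\infty$ our connections converge to a flat connection $\Gamma$, which we may
take to be smooth and pulled back from $N$. Pull it back to $W$ and extend it
arbitrarily over $K$. Identify SU$(2)$ with the unit quaternions and set
\[V=M\times\HH,\qquad\nabla q=\dd q+Aq-q\Gamma .\]
This connection is tame, and self-dual on $W$. A unit section $\gamma$ is a gauge
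transformation, and $\gamma^{-1}\nabla\gamma=\gamma^*A-\Gamma$. We thus have unit
sections $p$ over $Z$ with $|\nabla p|_Z\to0$ uniformly.

Because the fibres are short we also need $|\nabla_Tp|=o(1/R)$, and we achieve
this by averaging. Let ${\rm e}^{\pm2\pi\ii m_A}$, $0\leq m_A\leq\frac12$, be the
eigenvalues of the holonomy of $A$ around a fibre. The radial derivative of $m_A$
is bounded by $c\sup|F_A|=o(r^{-2})$, the supremum being taken over that fibre.
Hence $m_A=m+o(1/r)$. The spectrum of $\ii\nabla_T$ on a fibre in $Z$ is
$\Z\pm m_A\pm m$, so it lies within $o(1/R)$ of the fixed set
$\Z\cup(\Z\pm2m)$.

Choose an even real Schwartz function $\varphi$ with integral 1 such that the
support of $\hat\varphi$ is compact and meets this set only at $0$. Put
\[p'=\int_\R\varphi(t)\,{\rm e}^{t\nabla_T}p\ \dd t .\]
Here ${\rm e}^{t\nabla_T}$ is parallel transport along the fibres, and the sign of
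$T$ does not matter. On each fibre $p'$ is a sum of at most four eigensections of
bounded length, with eigenvalues $o(1/R)$. Therefore $|\nabla_Tp'|=o(1/R)$. The
local flow of $T$ preserves $|\cdot|_Z$, so
\[|{\rm e}^{t\nabla_T}p-p|\leq|t|\sup|\nabla p|_Z,\qquad
|\nabla{\rm e}^{t\nabla_T}p|_Z\leq\sup|\nabla p|_Z+c|t|\sup|F_A|_Z .\]
It follows that $|p'|\to1$ and $|\nabla p'|_Z\to0$. Altogether,
$|\nabla p'|=o(1/R)$ in the metric $g$.

Let $p_R$ be $p'/|p'|$ times a cut-off function rising from 0 to 1 between
$r=\delta R$ and $r=2\delta R$. Then
$\Vert\nabla p_R\Vert^2\leq c\delta R+o(R)$. If $\delta$ was chosen with
$c\delta<\kappa^2$, Lemma \ref{harmonic} gives a section $q$, and
$\gamma=q/|q|$ has the required property. \done

\noindent We call $\Gamma$ the {\it limit} of $A$. Given two pairs $(\Gamma,\gamma)$
as in the theorem, the transformation between the two gauges has its covariant
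derivative in $L^2_{0,5/4}$. It therefore converges along the rays, in $L^2(N)$, to
a parallel isomorphism. So the limit is unique up to isomorphism, and two
framings of $A$ differ at infinity by a parallel automorphism of $\Gamma$.

Note also that $\int p_1$ is continuous under perturbations of class
$L^2_{1,5/4}$, and is unchanged by compactly supported ones. By density it is
unchanged by all of them. In particular, cutting off $\gamma^*A-\Gamma$ produces a
connection which is flat near infinity and still has $\frac14\int p_1=e$.

\begin{theorem}
If $B=S^2$, then $k=e+nm^2$ is an integer for every rapidly decaying instanton.
It is the instanton number of an extension of $E$ over $X$.
\label{energy}
\end{theorem}

\pf Cut $A$ off as above. As $\pi_1(N)$ is cyclic, $\Gamma$ splits as
$L\oplus L^{-1}$. Add $\pm\ii m\chi\theta$ to the connection on $L$, where $\chi(r)$
rises from 0 to 1 in the flat region and the sign is chosen to cancel the fibre
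holonomy. Where $\chi=1$ the result is pulled back from $B$, so it extends over $X$.
Since $\dd(\chi\theta)/2\pi$ is, up to sign, a Thom form of $B$, the modification
adds $nm^2$ to $\frac14\int p_1$. \done

\begin{remark}\rm
The weak holonomy condition of \cite{ej} asks that the limit be a globally flat
connection on $W$. By Theorem \ref{gauge} it follows from rapid decay. The Abelian
Taub--NUT instantons offered there as examples to the contrary have
$|F|\asymp r^{-2}$, so they do not decay rapidly.
\end{remark}

\section{The framed moduli space}\label{secthree}

Fix $e$ and $\Gamma$, and suppose that some rapidly decaying instanton has this
energy and limit. Cutting it off and enlarging $K$, we may regard $\Gamma$ as a
smooth connection over $M$ which is flat on $W$ and has $\frac14\int p_1=e$. Put
\[{\cal A}=\Gamma+L^2_{2,5/4}(\Lambda^1\otimes\ad E),\qquad
{\cal G}=\{\gamma\in{\rm Aut}\,E\ \vert\ \gamma-1\in L^2_{3,1/4}\}.\]
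By the multiplication rules, $\cal G$ is a Hilbert Lie group acting smoothly on
$\cal A$. Its elements tend to 1 at infinity. Let
${\cal N}(e,\Gamma)\subset{\cal A}/{\cal G}$ consist of the classes of smooth
self-dual connections. The {\it framed moduli space} ${\cal M}(e,\Gamma)$ is the
open subset of irreducible ones, for which $\ad E$ has no non-zero parallel section.

This space contains exactly the instantons considered in \cite{ej}. A smooth
self-dual $A\in\cal A$ has energy $e$ and $r^{3/4}F_A\in L^2$, so it decays rapidly.
Conversely, let $A$ be any rapidly decaying instanton with energy $e$ and limit
$\Gamma$. The degree of the map $\gamma:N\to{\rm SU}(2)$ of Theorem \ref{gauge} is
the difference of the values of $\frac14\int p_1$ on $A$ and $\Gamma$, which is zero.
So $\gamma$ extends over $M$ and carries $A$ into $\cal A$. Thus no instanton is
lost by using the weight $\frac54$ in place of the borderline weight 1 of \cite{ej}.

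For an instanton $A\in\cal A$ the multiplication rules show that $A$ and $\Gamma$
define equivalent norms $\Vert\cdot\Vert_{j,\mu}$ for $j\leq3$.

We first treat the linear theory. Let $Y$ be $M$, or any other connected oriented
Riemannian orbifold obtained by attaching $(W,g)$ to a compact piece. Let
${\cal H}^-(V)$ be the space of closed, anti-self-dual, $V$-valued $L^2$ forms on $Y$.

\begin{lemma}
For a tame connection over $Y$ and $\frac12\leq\mu\leq\frac54$, the operator
$D:L^2_{1,\mu}\to L^2_{0,\mu+1}$ has closed range and finite dimensional kernel. Its
kernel and index do not depend on $\mu$. If $F^-=0$ and
$\dim{\cal H}^-(V)<\infty$, then its range consists of the forms which are
$L^2$-orthogonal to ${\cal H}^-(V)$.
\label{fredholm}
\end{lemma}

\pf The proof of (\ref{key}) applies to forms supported in $W$. Adding an interior
elliptic estimate, we obtain (\ref{key}) on $Y$, with other constants. Take
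$\beta=\mu-\frac12$ and $\rho=\infty$. The first claim then follows from Rellich's
lemma.

For $\rho<\infty$ the weight is bounded, so (\ref{key}) holds on $L^2_{1,1/2}$.
Letting $\rho\to\infty$ shows that the kernel for $\mu=\frac12$ lies in
$L^2_{1,5/4}$. Conjugation by $r^\beta$ turns our operators into the norm continuous
family $D-\beta\sigma(\dd r)/r$ from $L^2_{1,1/2}$ to $L^2$. So the index, a priori
possibly $-\infty$, is constant.

For $\mu=\frac12$ the cokernel consists of the pairs $(\xi,\phi)\in L^2$ with
$\nabla\xi+\sqrt2\,\dd^*\phi=0$. If $F^-=0$, applying $\dd^*$ gives
$\nabla^*\nabla\xi=0$. Since $Y$ is complete and has infinite volume, $\xi=0$.
Hence the cokernel is ${\cal H}^-(V)$. For the other values of $\mu$ the range is
still orthogonal to ${\cal H}^-(V)$ and has the same codimension. \done

\noindent To compute the index we quote two results. The first, also used in
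\cite{ej}, is due to Hausel, Hunsicker and Mazzeo \cite[Corollaries 1 and 3]{hhm}.
For a metric equivalent to the model in (\ref{alf}), the spaces of self-dual and
anti-self-dual $L^2$ harmonic 2-forms have dimensions $b^+(X)$ and $b^-(X)$.
Equivalence of metrics is enough here, because these forms represent the reduced
$L^2$ cohomology. This cohomology and its intersection form depend only on the
equivalence class of the metric.

The second is the Atiyah--Singer theorem \cite{ahs} and its extension to orbifolds
by Kawasaki \cite{kaw}. For an SO$(3)$ bundle $V$ with connection, define the
{\it excess}
\[\ex(Y)=\ind D_V-3\,\ind D_\R-2\int_Yp_1(V),\]
where $D_\R$ is the untwisted operator. On a closed oriented four-manifold the
excess is zero. On a closed oriented orbifold with isolated singularities, it is
the sum over the singular points $\R^4/G$ of
\begin{equation}
\lambda=\frac1{|G|}\sum_{1\not=h\in G}(\tr_Vh-3)\,\nu(h),\qquad
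\nu(h)=\frac{\tr_{\Lambda^1}h-1-\tr_{\Lambda^-}h}{\det(1-h)} .
\label{kawasaki}
\end{equation}
If $h$ has oriented rotation angles $\alpha_1,\alpha_2$, then
$\nu(h)=-\frac12(1+\cot\frac{\alpha_1}2\cot\frac{\alpha_2}2)$. The orbifold case is
needed only for the terms which are missing from (\ref{ej}).

Put $\varepsilon=1$ if $B=\R P^2$ and the holonomy of $\Gamma$ is not contained in
$\{\pm1\}$. Put $\varepsilon=0$ otherwise.

\begin{lemma}
For an instanton $A\in\cal A$, the operator $D_A$ on $\ad E$ is Fredholm of index
\begin{equation}
d=8e-3b^-(X)-4nm(1-2m)-2\varepsilon .
\label{dim}
\end{equation}
\label{index}
\end{lemma}

\pf We work with $\mu=\frac12$. The difference $D_A-D_\Gamma$ is compact, being a
norm limit of compactly supported operators of order zero. So we may replace $A$
by $\Gamma$. Let $V=\ad E$ with this connection; then $2\int p_1(V)=8e$.

On $M$ we have $\Vert D_\R b\Vert=\Vert\nabla b\Vert$ by (\ref{weitz}), so $D_\R$ is
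injective. Its cokernel has dimension $b^-(X)$. Hence the index we want is
$8e-3b^-(X)+\ex(M)$.

{\it Cutting and pasting.} Let $K'$ be a compact oriented orbifold bounded by $N$,
with at most one singular point, over which $V\vert_W$ extends as a flat bundle.
Put $M'=K'\cup W$, and let $\overline{K'}$ be $K'$ with reversed orientation. Compare
\[(K\cup W)\sqcup(K'\cup\overline{K'})\qquad\mbox{and}\qquad
(K\cup\overline{K'})\sqcup(K'\cup W).\]
We arrange that all four spaces contain the collar $N\times[1,2]\subset W$, with the
same metric and connection. Let $\vartheta$ rise from $0$ to $\frac\pi2$ across it.
The map
\[(b_1,b_2)\longmapsto(b_1\cos\vartheta+b_2\sin\vartheta,\
-b_1\sin\vartheta+b_2\cos\vartheta)\]
is an isomorphism between the function spaces of the two unions. It commutes with
$D$ up to a compactly supported operator of order zero. So the total indices agree,
for $D_V$ and for $D_\R$, and clearly so do the integrals of $p_1$. The contribution
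of $\overline{K'}$ cancels, leaving
\begin{equation}
\ex(M)=\ex(M')-\lambda,
\label{excision}
\end{equation}
where $\lambda$ is the term (\ref{kawasaki}) of $K'$, or zero if $K'$ is smooth. The
indices on $M'$ will turn out to be finite, so $D_A$ is Fredholm.

{\it Choice of $K'$.} If the holonomy of $\Gamma$ lies in $\{\pm1\}$, then
$V\vert_W$ is trivial and $m\in\{0,\frac12\}$. Taking $K'=K$ with the trivial
connection gives $\ex(M)=0$, as claimed. This includes the case $B=\R P^2$, $n=0$,
where $\pi_1(N)=\Z_2*\Z_2$ is generated by involutions. By Lemma \ref{base} and the
classification of circle bundles, two cases remain.
\begin{itemize}
\item $N=S^2\times S^1$. We take $K'=B^3\times S^1$.
\item $n\not=0$ and $N=S^3/G$. Here $G$ is a finite group of unit quaternions acting
on the left, and the fibres are the images of the orbits of ${\rm e}^{\ii\alpha}$. If
$B=S^2$, then $G\subset{\rm U}(1)$ has order $|n|$. If $B=\R P^2$, then
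$G\subset{\rm U}(1)\cup{\bf j}\,{\rm U}(1)$ has order $4|n|$, with half of its
elements in each component. We take $K'=B^4/G$.
\end{itemize}

{\it The kernel on $M'$.} In both cases $D$ is injective for every flat bundle.
Indeed, let $Db=0$. Stokes' theorem gives $\Vert\dd b\Vert^2=2\Vert\dd^-b\Vert^2=0$.
By Lemma \ref{fredholm} and elliptic regularity $|b|=O(r^{-5/4})$, so the
restrictions of $b$ to $N\times\{r\}$ tend to zero as forms on $N$. Since
$H^1(M';V)$ injects into $H^1(N;V)$, we get $b=\nabla f$ with $f$ harmonic. Along the
rays $f$ converges uniformly to a parallel section over $N$, and this extends to a
parallel section $f_\infty$ over $M'$. The maximum principle gives $f=f_\infty$, so
$b=0$.

{\it The cokernel on $M'$.} In the first case the metric is equivalent to the flat
one on $\R^3\times S^1$. For that metric, $L^2$ harmonic forms with flat coefficients
are parallel, hence zero. So the reduced $L^2$ cohomology vanishes and
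$\ex(M)=\ex(M')=0$. This settles $n=0$.

In the second case pass to the cover $\R^4$ of $M'$. Its compactification is
$\C P^2$ if $n>0$ and $\overline{\C P}^2$ if $n<0$. In the former case it has no
anti-self-dual $L^2$ harmonic form, so $\ex(M')=0$. In the latter case it has one, up
to scale. Its class is represented by $\dd(\chi\theta)$, with $\chi$ a cut-off equal
to 1 near infinity, because this closed $L^2$ form has non-zero square. So $h\in G$
acts on it by ${\rm sgn}(h)$, which we define to be $1$ on U$(1)$ and $-1$ elsewhere.
Counting invariants, we get
\[\ex(M')=\frac1{|G|}\sum_{h\in G}(3-\tr_Vh)\,{\rm sgn}(h)\qquad\mbox{if }n<0 .\]

{\it The sum.} An element conjugate to ${\rm e}^{\ii\alpha}$ has rotation angles
$(\alpha,\alpha)$ if $n>0$ and $(\alpha,-\alpha)$ if $n<0$. Elements outside U$(1)$ have
$\alpha=\frac\pi2$. For either sign of $n$, (\ref{excision}) becomes
\[\ex(M)=-\frac{n}{|n|\,|G|}\sum_{1\not=h={\rm e}^{\ii\alpha}\in G}
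\frac{3-\tr_Vh}{2\sin^2(\alpha/2)}\ -\ \frac1{|G|}\sum_{h\in G\setminus{\rm U}(1)}(3-\tr_Vh).\]
Let $\ell$ be the order of $G\cap{\rm U}(1)$, so that $\ell^2=|n|\,|G|$. The generator
${\rm e}^{2\pi\ii/\ell}$ is the class of the fibre. It rotates $V$ through the angle
$2\pi a/\ell$, where $a=2m\ell$ is an integer. Parseval's identity for an interval of
length $a$ in $\Z_\ell$ reads
\[\sum_{j=1}^{\ell-1}\frac{\sin^2(\pi aj/\ell)}{\sin^2(\pi j/\ell)}=a(\ell-a).\]
The first sum is therefore $2a(\ell-a)$, and it contributes $-4nm(1-2m)$.

If $B=\R P^2$, the elements of $G\setminus{\rm U}(1)$ generate $G$ and all have square
$-1$. So either the holonomy lies in $\{\pm1\}$, or each of them has holonomy of order
4 and $\tr_Vh=-1$. The second sum thus contributes $-2\varepsilon$. \done

\noindent Next we turn to the obstruction. Write $h^-(A)=\dim{\cal H}^-(\ad E,A)$.

\begin{lemma}
Let $A$ be an instanton. Then $h^-(A)=0$ in each of the following cases:
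\begin{itemize}
\item[{\rm (a)}] $W^-_g=0$;
\item[{\rm (b)}] $A$ is irreducible, and some conformal metric $v^2g$ is K\"ahler,
with positive scalar curvature and anti-self-dual K\"ahler form $\omega$.
\end{itemize}
\label{vanishing}
\end{lemma}

\pf In case (a) put $v=1$. In both cases $v$ is positive and superharmonic, by the
transformation law for scalar curvature. The maximum principle bounds it below by a
multiple of $\psi_0\asymp1/r$. Hence the usual cut-off functions $\chi_R$, which fall
from 1 to 0 between $r=R$ and $r=2R$, have uniformly bounded gradient for $v^2g$.

We work in this metric, which does not change ${\cal H}^-$. As $F^-_A=0$, every
$\phi\in{\cal H}^-$ satisfies $\nabla^*\nabla\phi+Q\phi=0$, where
$Q=\frac13{\rm scal}-2W^-$ \cite[Chapter 6]{fu}. Therefore
\[\Vert\nabla(\chi_R\phi)\Vert^2+(Q\chi_R\phi,\chi_R\phi)=
\Vert\,|\dd\chi_R|\,\phi\Vert^2\longrightarrow0 .\]
In case (a) $Q=0$, so $\phi$ is parallel and square integrable, hence zero. In case
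(b) $Q$ annihilates $\omega$ and equals $\frac12{\rm scal}$ on its orthogonal
complement. So $\phi=\omega\otimes\xi$ with $\xi$ parallel, and $\xi=0$ by
irreducibility. \done

\noindent We can now assemble the main result.

\begin{theorem}
Let $(M,g)$ be a Ricci flat ALF space, let $\Gamma$ be a flat SU$(2)$ connection on its
end, let $e\geq0$, and put
\[d=8e-3b^-(X)-4nm(1-2m)-2\varepsilon .\]
Then ${\cal N}(e,\Gamma)$ is Hausdorff. Near any point $[A]$ it is the zero set of a
smooth map from an open subset of $\R^{d+h^-(A)}$ to $\R^{h^-(A)}$. In particular it is
a smooth $d$-manifold near every point with $h^-(A)=0$.

If $W^-_g=0$, or if $g$ is conformal to a K\"ahler metric with positive scalar
curvature and anti-self-dual K\"ahler form, then the framed moduli space
${\cal M}(e,\Gamma)$ is either empty or a smooth manifold of dimension $d$.
\label{main}
\end{theorem}

\pf Let $A\in\cal A$ be an instanton and take $w=\psi_0^{1/4}$. By Lemma
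\ref{bochner}(i), the bilinear form $(\nabla_A\xi,\nabla_A(w^2\xi'))$ is bounded and
coercive on $L^2_{1,1/4}$. The Lax--Milgram lemma and elliptic regularity show that
$\dd_A^*\dd_A:L^2_{3,1/4}\to L^2_{1,9/4}$ is invertible. Hence
$(\gamma,b)\mapsto\gamma^*(A+b)$ is a local diffeomorphism from
${\cal G}\times{\rm Ker}\,\dd_A^*$ to $\cal A$ at $(1,0)$.

If $\gamma\in\cal G$ carries $A+b$ to $A+b'$, then
$\nabla_A\gamma=\gamma b'-b\gamma$. Differentiate this twice, using $|\gamma|=1$, and
apply Lemma \ref{bochner}(i) to $\gamma-1$. The result is
\[\Vert\gamma-1\Vert_{3,1/4}\leq C(t+t^3),\qquad
t=\Vert b\Vert_{2,5/4}+\Vert b'\Vert_{2,5/4}.\]
For small $t$ this shows that a small ball in ${\rm Ker}\,\dd_A^*$ injects into
${\cal A}/{\cal G}$, so it is a chart. It also shows that if $A_i\to A$ and
$\gamma_i^*A_i\to A'$, then the $\gamma_i$ subconverge weakly to an element of $\cal G$
carrying $A$ to $A'$. So distinct points can be separated.

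In the chart, the self-dual connections are the small zeros of the smooth map
\[L^2_{2,5/4}\longrightarrow L^2_{1,9/4},\qquad
b\longmapsto D_Ab+\sqrt2\,(b\wedge b)^-,\]
and they are smooth by elliptic regularity. By Lemmas \ref{fredholm} and \ref{index},
and elliptic regularity again, the derivative at $0$ is Fredholm of index $d$, with
cokernel of dimension $h^-(A)$. The implicit function theorem gives the local
description. The last assertion follows from Lemma \ref{vanishing}. \done

\begin{remark}\rm
If $B=S^2$, then Theorem \ref{energy} gives $d=8k-3b^-(X)-4nm$. When $nm=0$ the
Chern--Simons terms in (\ref{ej}) vanish in the obvious gauge, and we recover the
formula of Etesi and Jardim. When the integer $nm$ is odd, no choice of gauge makes
(\ref{ej}) equal to $d$.
\end{remark}

\section{Case studies}\label{secfour}

We now go through the three families considered in \cite{ej}.
\vspace{0.2in}

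\centerline{\sc Calorons}
\vspace{0.1in}

\begin{theorem}
Over the flat $\R^3\times S^1$, rapidly decaying instantons have integer energy, and
${\cal M}(e,\Gamma)$ is empty or a manifold of dimension $8e$.
\end{theorem}

\pf Here $X=S^4$, $B=S^2$, $n=0$ and $W^-=0$. Apply Theorems \ref{energy} and
\ref{main}. \done
\vspace{0.1in}

\centerline{\sc The multi-Taub--NUT family}
\vspace{0.1in}

\noindent Take distinct points $x_1,\dots,x_s\in\R^3$. Put
$\Phi_i=1/(2|x-x_i|)$ and $\Phi=1+\sum\Phi_i$. The multi-Taub--NUT space is the
completion of the circle bundle over $\R^3\setminus\{x_1,\dots,x_s\}$ with
\[g=\Phi\,\dd x^2+\Phi^{-1}\theta^2,\qquad\dd\theta=*_3\,\dd\Phi .\]
It is simply connected and hyper-K\"ahler. In the complex orientation $W^+=0$,
$n=-s$, $b^+(X)=0$ and $b^-(X)=s$. The $L^2$ harmonic 2-forms are then spanned by the
$s$ smooth anti-self-dual forms
\[\omega_i=\dd(\Phi_i\Phi^{-1}\theta)-*_3\,\dd\Phi_i
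=\dd(\Phi_i/\Phi)\wedge\theta-\Phi*_3\dd(\Phi_i/\Phi),\]
cf. \cite[Section 7]{hhm}. A combination $\sum t_i\omega_i$ is $O(r^{-3})$ if
$\sum t_i=0$. Otherwise its norm is comparable to $r^{-2}$ near infinity.

\begin{theorem}
Let $M$ be a multi-Taub--NUT space with $s$ centres.
\begin{itemize}
\item[{\rm (i)}] For the orientation opposite to the complex one,
${\cal M}(e,\Gamma)$ is empty or a manifold of dimension $8e-4sm(1-2m)$. If $s=2$,
there is a $\Gamma$ for which ${\cal M}(\frac12,\Gamma)$ is non-empty and has
dimension $4$.
\item[{\rm (ii)}] For the complex orientation, and centres lying in a plane,
${\cal M}(2,\Theta)$ is non-empty. Its virtual dimension is $16-3s$, which is negative
for $s\geq6$.
\end{itemize}
\label{taub}
\end{theorem}

\pf In (i) we have $W^-=0$, $n=s$ and $b^-(X)=0$, so the first claim follows from
Theorem \ref{main}.

Let $s=2$. Then $M$ retracts onto the sphere $\Sigma$ lying over the segment $x_1x_2$,
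and $\Sigma\cdot\Sigma=2$. The form $(\omega_1-\omega_2)/4\pi$ has period $\pm1$ on
$\Sigma$, so it is the Chern form of a line bundle $L$. Then $L\oplus L^{-1}$ is a
rapidly decaying instanton. Near infinity the Chern form has a primitive of size
$O(r^{-2})$. Cutting this primitive off changes neither the square nor the period, and
leaves a compactly supported form dual to $\pm\frac12\Sigma$. So
$e=\frac14\Sigma\cdot\Sigma=\frac12$.

Let $\Gamma$ be the limit of this instanton. As $N=\R P^3$, we have
$m\in\{0,\frac12\}$. By Lemma \ref{vanishing}(a) and Theorem \ref{main},
${\cal N}(\frac12,\Gamma)$ is a non-empty 4-manifold.

The curvature of any reducible point is given by a form $t_1\omega_1+t_2\omega_2$.
Rapid decay forces $t_1=-t_2$, and the energy then fixes $t_1$ up to sign. Since $M$ is
simply connected, the reducible points are the framings of the single connection
$L\oplus L^{-1}$. They form one orbit of SU$(2)$, which cannot fill a 4-manifold. This
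proves (i). Part (ii) is proved in the Appendix. \done

\begin{remark}\rm
In (i) the fibre is not contractible in $N=\R P^3$, so the holonomy condition of
\cite{ej} holds. The example therefore contradicts (\ref{ej}), which would give a
multiple of 8. It also contradicts the integrality of the energy asserted in
\cite{ete}. The term $-4sm(1-2m)$ is the one obtained by inserting flat asymptotics into
\cite[Theorem D]{cls}, since $D$ is here a sum of two Dirac operators.

Part (ii) shows that the vanishing result \cite[Lemma 3.4]{ej} is false. Its proof in
the case $W^-\not=0$ makes no use of irreducibility on $\Lambda^-$, so it would equally
give $b^-(X)=0$. Some extra hypothesis is thus unavoidable in the last assertion of
Theorem \ref{main}. We do not claim that ours is the weakest possible.
\end{remark}
\vspace{0.1in}

\centerline{\sc The Schwarzschild metric}
\vspace{0.1in}

\begin{theorem}
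Over the Riemannian Schwarzschild space, with either orientation, rapidly decaying
instantons have integer energy, and ${\cal M}(e,\Gamma)$ is empty or a manifold of
dimension $8e-3$.
\end{theorem}

\pf The metric is
$g=(1-\frac{r_0}r)\dd\tau^2+(1-\frac{r_0}r)^{-1}\dd r^2+r^2g_{S^2}$. So $r^{-2}g$ is a
Riemannian product of two surfaces, and is K\"ahler for both orientations. Its scalar
curvature is $6r_0/r>0$. Finally $X=S^2\times S^2$, $B=S^2$ and $n=0$. Apply Theorems
\ref{energy} and \ref{main}. \done

\section{Appendix}

Here we prove Theorem \ref{taub}(ii). We use Taubes' grafting construction \cite{tau},
in the form given in \cite[Section 7.2]{dk}. A symmetry removes the obstruction.

The reflection of $\R^3$ in the plane of the centres reverses $*_3\,\dd\Phi$. So it
lifts to an orientation preserving isometric involution $\iota$ of $M$ with
$\iota^*\theta=-\theta$. Then $\iota^*\omega_i=-\omega_i$, and every $\iota$-invariant form
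is orthogonal to ${\cal H}^-$. By Lemma \ref{fredholm}, the operator
$D_\Theta:L^2_{1,5/4}\to L^2_{0,9/4}$ has a bounded right inverse $P_0$ on invariant
forms.

Let $I_t$ be the standard instanton of scale $t$ on $\R^4$. Complete the compactly
supported 1-forms in the norm $\Vert\nabla_{I_t}b\Vert$, which controls the $L^4$ norm.
By (\ref{weitz}), and because the curvature is in $L^2$, the operator $D_{I_t}$ has closed
range in $L^2$. Its cokernel vanishes, as in Lemmas \ref{fredholm} and
\ref{vanishing}(a). So it has a right inverse $P_1$, whose norm is independent of $t$ by
scaling.

Take normal coordinates $y$ on a small ball disjoint from its $\iota$-image. Away from
$y=0$, use the gauge in which $|I_t|\leq Ct^2|y|^{-3}$. Cut $I_t$ off with a fixed bump
function, copy it to the image ball by $\iota$, and extend it by the product connection.
This gives an invariant connection $A_t$ with $\frac14\int p_1=2$. The curvature
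concentrates at the centres of the two balls, where $g$ agrees with the Euclidean metric.
Hence $\Vert F^-_{A_t}\Vert\to0$ as $t\to0$. From now on all objects are invariant, and we
describe them in one ball only.

Choose cut-off functions $\chi_0,\chi_1$ depending only on $\log|y|/\log t$. Let $\chi_0$
vanish for $|y|\leq t^{3/4}$ and equal 1 outside $|y|\leq t^{1/2}$. Let $\chi_1$ equal 1 for
$|y|\leq t^{1/2}$ and vanish outside $|y|\leq t^{1/4}$. Then
\[\Vert\dd\chi_i\Vert_{L^4}=O(|\log t|^{-3/4}),\qquad
\Vert\chi_0(A_t-\Theta)\Vert_{L^4}=O(t^{1/2}).\]
Split $\phi\in L^2_{0,9/4}$ as $\phi_0+\phi_1$, where $\phi_1$ is its restriction to
$|y|\leq t^{1/2}$, and put
\[P'\phi=\chi_0P_0\phi_0+\chi_1P_1\phi_1 .\]
On the support of $\chi_1$ we have $A_t=I_t$, and the operators $D$ of the two metrics
differ by $O(|y|^2)\nabla+O(|y|)$. H\"older's inequality now shows that $P'$ is uniformly
bounded into $L^2_{1,5/4}$, with the norm defined by $A_t$. It also shows that
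$D_{A_t}P'\to1$ in operator norm. So $P=P'(D_{A_t}P')^{-1}$ is a uniformly bounded right
inverse for small $t$.

By Kato's inequality, the multiplication
$L^2_{1,5/4}\times L^2_{1,5/4}\to L^2_{0,9/4}$ is bounded independently of the connection.
The contraction principle therefore solves
\[D_{A_t}b+\sqrt2\,(b\wedge b)^-=-\sqrt2\,F^-_{A_t},\qquad b=P\phi,\]
with $\Vert b\Vert_{1,5/4}\to0$. On small balls, and on the covers $\hat U$ far out, $b$ is
small in $L^4$. So the usual elliptic bootstrap \cite[Section 4.4]{dk} shows that $b$ is
smooth and lies in $L^2_{2,5/4}$. Hence $[A_t+b]\in{\cal N}(2,\Theta)$.

After rescaling $y$ by $1/t$, these connections converge to $I_1$ in $L^4$ on the unit
ball. If they were reducible for a sequence $t\to0$, their unit parallel sections of
$\ad E$ would subconverge to one for $I_1$, which is impossible. So
$[A_t+b]\in{\cal M}(2,\Theta)$ for small $t$. $\Diamond$

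\end{document}
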